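\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.6cm,right=3.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\Large\scshape The twisted group-completion theorem\\ at finite stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

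\begin{document}
\maketitle

\begin{abstract}
\noindent The aim of this note is to deduce the twisted group-completion theorem from the untwisted one before any limit is taken. If a component of a monoid $M$ has the integral homology of the corresponding component of $\Omega BM$ in a range, then twisted homology agrees in the same range, up to an explicit number of further stabilizations. This number is optimal when $\pi_2(BM)$ is finitely generated. There is a similar statement for homotopy groups of plus-constructions. In the limit we obtain a necessary and sufficient condition for twisted group-completion in any small $\infty$-category, with no commutativity, countability or point-set hypotheses. This extends theorems of Miller--Palmer, Randal-Williams and Gritschacher.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
Let $M=\bigsqcup_{n\geq0}M_n$ be a topological monoid with $\pi_0(M)=\bN$, and let $G$ be a component of $\Omega BM$. The homology of the spaces $M_n$ is usually compared with that of $G$ in two steps. A homological stability theorem compares $M_n$ with a mapping telescope, and the group-completion theorem \cite{MS} compares the telescope with $G$.

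The second step also works with twisted coefficients. Miller and Palmer \cite[Theorem 4.1]{MP} proved that if a monoid acts on a space by isomorphisms on homology with coefficients in a given class of local systems, then that space has the same homology, for that class, as the homotopy fiber of its Borel construction over $BM$. Together with a result of Randal-Williams \cite{RW}, this shows that $M_\infty\to\Omega BM$ is acyclic when $M$ is homotopy-commutative. Acyclicity says nothing about an individual $M_n$, however. For that one has needed a separate stability theorem with twisted coefficients, and its range is often worse. For example, the symmetric groups stabilize with slope $1/2$, and the alternating groups only with slope $1/3$ \cite{Nak,Hau}.

\paragraph{Group-completion with a bounded delay.}
Our main result (Theorem \ref{tFinite} and Corollary \ref{cGraded}) is a twisted group-completion theorem for a single $M_n$, whose only homological hypothesis is untwisted. Suppose that $H_i(G,M_n;\bZ)=0$ for $i\leq c$. Let $r\leq\infty$ be the minimal number of generators of $\pi_1(G)$, choose $k\geq1$ such that $\pi_1(M_k)\to\pi_1(G)$ is onto, and set $\delta=k\min(r,c)$. We prove that, for every local coefficient system $L$ on $G$,
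\[
H_i(G,M_n;L)\longrightarrow H_i(G,M_{n+\delta};L)\quad\text{is zero for } i\leq c.
\]
Thus all stable twisted classes in this range are present in $M_{n+\delta}$, and in degrees below $c$ all unstable classes of $M_n$ have died there. No commutativity is assumed. If the kernel of $\pi_1(M_{n+\delta})\to\pi_1(G)$ is perfect, the same holds for the homotopy groups of the plus-constructions. For instance, Nakaoka's theorem then implies that $\pi_i(B\Sigma_n^+)\to\pi_i^s$ is onto for $n\geq\max(5,2i+2)$.

The delay $rk$ cannot be lowered, even for strictly commutative monoids (Proposition \ref{pSharp}). The same examples show that the hypothesis does not imply twisted homological stability in the usual sense. They also show that a bound independent of $r$ must be linear in $c$, although they determine its constant only up to a factor of about $2$.

The method also gives a limiting statement (Theorem \ref{tLimit}), valid for any small $\infty$-category and any module over it. Twisted group-completion holds if and only if the Ore conditions hold in untwisted integral homology. There is a version for each range of degrees and each coefficient ring. In particular, in the many-object group-completion theorem the comparison map is acyclic whenever the hypothesis for constant coefficients is satisfied (Corollary \ref{cTelescope}).

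\paragraph{Context.}
The point-set hypotheses of \cite{MP} were removed by Ebert and Randal-Williams \cite[\S6]{ERW}. The strongest acyclicity theorem known to us is due to Gritschacher \cite[Proposition 1.1]{Gri}. It says that $M_\infty\to\Omega BM$ is acyclic if $\pi_0(M)$ is a right denominator set in $H_*(M)$ and admits a cofinal stabilization sequence. Theorem \ref{tLimit} removes the second assumption and the restriction to one object, and it works degree by degree. Theorem \ref{tFinite} has no counterpart in these papers.

Stability with abelian coefficients is proved in \cite{Pal,RWW,Kra} from the connectivity of auxiliary complexes, with slope at most $1/3$. Those theorems conclude that the stabilization maps are isomorphisms. Ours has a weaker conclusion, but it needs no auxiliary complex and keeps the untwisted slope.

Our starting point is that a loop which commutes with a cycle acts trivially on it. This idea appears in Wagoner \cite{Wag} and Segal \cite{Seg}, and it is the heart of \cite{Gri}, where it is combined with the Zeeman comparison theorem. Boyer, Hurtubise and Milgram \cite[\S6]{BHM} pass from stability for spaces of rational curves to stability for their abelian covers, with a loss depending on the number of generators of the deck group. The new step here is to multiply by a whole product of loops at once. The resulting factorization of the stabilization map replaces the comparison theorem, and it makes sense at a finite stage.

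\paragraph{History.}
The untwisted theorem goes back to Barratt--Priddy \cite{BP}, Quillen \cite{Qui} and McDuff--Segal \cite{MS}, and its many-object form to Tillmann \cite{Til}. It is interpreted as a derived localization in \cite{BCL} and \cite{Nik}. For $E_\infty$-monoids with arbitrary $\pi_0$, telescopes and plus-constructions are treated in \cite{Nik,Leh}.

\subsection{Outline}
In \S\ref{sDef} we set up notation and prove two lemmas on products of loops. We apply them in \S\ref{sFinite} to prove the finite-stage theorem, and in \S\ref{sLimit} to prove the limiting one. In \S\ref{sSharp} we construct the monoids showing that the delay is optimal.

\section{Transient classes and products of loops}\label{sDef}

In this section we define the relative homology groups that measure the failure of group-completion, and we factor the stabilization maps between them.

\subsection{Definitions}

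We use the language of $\infty$-categories \cite{Lur}, so spaces are taken up to weak equivalence and tensor products of complexes are derived. Throughout, $R$ is a non-zero commutative ring. For a map $A\to Y$ we write $C_*(Y,A;L)$ and $H_*(Y,A;L)$ for the relative chains and homology of its mapping cylinder. A complex is \emph{$c$-connected} if its homology vanishes in degrees $\leq c$, and \emph{connective} if it is $(-1)$-connected.

\paragraph{Actions.}
Let $\cC$ be a small $\infty$-category, with composition written from left to right. Let $P(x,y)$ be the space of paths from $x$ to $y$ in the classifying space $B\cC$, and let $\gamma\colon\cC(x,y)\to P(x,y)$ be the natural map. Any topological monoid $M$ is an example with one object. Then $B\cC$ is the thick realization of the bar construction and $\gamma$ is the usual map $M\to\Omega BM$.

A \emph{right $\cC$-space} is a functor $X$ from $\cC$ to spaces. It is \emph{invertible} if all morphisms act by equivalences. Left Kan extension along $\cC\to B\cC$ gives a universal map $X\to\widehat X$ to an invertible one, and $X\mapsto\widehat X$ preserves colimits. The space $\widehat X(y)$ is the homotopy fiber over $y$ of $\hocolim X\to B\cC$. For a monoid, $X\to\widehat X$ is therefore the map studied in \cite[Theorem 4.1]{MP}, with left and right exchanged. If $X=\cC(x,-)$ then $\widehat X=P(x,-)$.

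Let $X\to Y$ be a map of right $\cC$-spaces with $Y$ invertible. A morphism $v\colon y\to z$ transports each local system $L$ on $Y(y)$ to a local system $Lv$ on $Y(z)$, and induces
\[
v_*\colon H_i(Y(y),X(y);L)\longrightarrow H_i(Y(z),X(z);Lv).
\]
The kernel of $v_*$ depends only on the homotopy class of $v$.

\begin{definition}
A class in $H_i(Y(y),X(y);L)$ is \emph{transient} if it lies in the kernel of $v_*$ for some morphism $v$ with source $y$.
\end{definition}

\paragraph{Loops.}
Fix an object $y$, a component $Y_1$ of $Y(y)$ and a quotient $\pi$ of $\pi_1(Y_1)$. For $w\colon y\to y'$ let $Y_w$ be the component of $Y(y')$ containing $Y_1w$, and let $X_w\subseteq X(y')$ be its preimage. The subscript $1$ stands for the identity of $y$. We identify $Y_w$ with $Y_1$ using $w$.

A loop in $\cC(y',z)$ based at $v$ gives a map $Y_w\times S^1\to Y_{wv}$ that restricts to an equivalence on $Y_w$. The circle therefore determines a central element of $\pi_1(Y_1)$. We say that its image in $\pi$ is \emph{realized at $v$}. For a string of composable morphisms $v_1,\dots,v_s$ starting at $y$, the phrase ``realized at $v_j$'' refers to $w=v_1\cdots v_{j-1}$.

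\subsection{Two lemmas}

Let $v_j\colon y_{j-1}\to y_j$ be such a string, with composite $v$. Let $W_j$ be a connected pointed CW complex with a map to $\cC(y_{j-1},y_j)$ sending the basepoint to $v_j$, and put $W=W_1\times\dots\times W_s$. Suppose that the resulting homomorphism $\varphi\colon\pi_1(W)\to\pi$ lands in a central subgroup $\Gamma$. Write $\Lambda=R[\Gamma]$ and $Q=C_*(Y_1,X_1;R[\pi])$.

\begin{lemma}\label{lProduct}
Multiplication by $v$ factors as
\[
(Y_1,X_1)\longrightarrow(Y_1\times W,\,X_1\times W)\xrightarrow{\ \mu\ }(Y_v,X_v),
\]
where the first map is given by the basepoint of $W$. For every $R[\pi]$-module $L$,
\[
C_*(Y_1\times W,\,X_1\times W;\mu^*L)\simeq\bigl(Q\otimes_\Lambda C_*(W;\Lambda)\bigr)\otimes_{R[\pi]}L.
\]
Moreover, $C_*(W;\Lambda)$ is the tensor product over $\Lambda$ of the $C_*(W_j;\Lambda)$.
\end{lemma}

\begin{proof}
The map $\mu$ is the action. It induces the homomorphism $\pi_1(Y_1)\times\pi_1(W)\to\pi$ given by $(g,\lambda)\mapsto g\varphi(\lambda)$. The associated principal $\pi$-covering is $\widetilde Y_1\times_\Gamma\widetilde W$, where $\widetilde Y_1$ is the $\pi$-covering of $Y_1$ and $\widetilde W$ is the $\Gamma$-covering of $W$. The first formula now follows from the Eilenberg--Zilber theorem. The second is proved in the same way.
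\end{proof}

\begin{lemma}\label{lAlgebra}
Let $\Gamma$ be an abelian group, let $\Lambda=R[\Gamma]$ and let $c\geq0$. Let $Q$ be a connective complex of $\Lambda$-modules such that $Q\otimes_\Lambda R$ is $c$-connected.
\begin{itemize}
\item[\textup{(a)}] If $N$ is connective and $\Gamma$ acts trivially on $H_*(N)$, then $Q\otimes_\Lambda N$ is $c$-connected.
\item[\textup{(b)}] If $T$ is the classifying space of a free abelian group and $\pi_1(T)\to\Gamma$ is onto, then $\Gamma$ acts trivially on $H_*(T;L)$ for every $\Lambda$-module $L$.
\item[\textup{(c)}] If $Q$ is $0$-connected and $N_1,\dots,N_s$ are connective with $H_0(N_j)$ the trivial module $R$, then $Q\otimes_\Lambda N_1\otimes_\Lambda\dots\otimes_\Lambda N_s$ is $\min(s,c)$-connected.
\end{itemize}
\end{lemma}

\begin{proof}
For a module $V$ with trivial action, $Q\otimes_\Lambda V\simeq(Q\otimes_\Lambda R)\otimes_RV$ is $c$-connected. Also $Q\otimes_\Lambda\tau_{>c}N$ is $c$-connected. Part (a) follows from the Postnikov filtration of $N$. Part (b) holds because a central element of a group acts trivially on the homology of that group with any coefficients.

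For (c), put $Q_j=Q\otimes_\Lambda N_1\otimes_\Lambda\dots\otimes_\Lambda N_j$. The complex $Q_j\otimes_\Lambda R$ is the tensor product over $R$ of $Q\otimes_\Lambda R$ with connective complexes, so it is $c$-connected. Suppose that $Q_j$ is $\min(j,c)$-connected. In the exact triangle
\[
Q_j\otimes_\Lambda\tau_{\geq1}N_{j+1}\longrightarrow Q_{j+1}\longrightarrow Q_j\otimes_\Lambda R
\]
the first term is $(\min(j,c)+1)$-connected. Hence $Q_{j+1}$ is $\min(j+1,c)$-connected, and (c) follows by induction.
\end{proof}

\section{Twisted group-completion at a finite stage}\label{sFinite}

In this section we state the main theorem, apply it to graded monoids and then prove it. We keep the notation of \S\ref{sDef}. Thus $X\to Y$ is a map of right $\cC$-spaces with $Y$ invertible, $Y_1$ is a component of $Y(y)$, and $\pi$ is a quotient of $\pi_1(Y_1)$.

\begin{theorem}\label{tFinite}
Let $\Gamma$ be a central subgroup of $\pi$, let $c\geq0$ be an integer, and suppose that
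\[
H_i(Y_1,X_1;R[\pi/\Gamma])=0\qquad\text{for }i\leq c.
\]
Let $v_1,\dots,v_s$ be a string of morphisms starting at $y$, with composite $v$. Assume one of the following\textup{:}
\begin{itemize}
\item[\textup{(i)}] $\Gamma$ is generated by elements $h_1,\dots,h_s$ with $h_j$ realized at $v_j$\textup{;}
\item[\textup{(ii)}] $s\geq c$, and every element of $\Gamma$ is realized at every $v_j$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[\textup{(a)}] For every $R[\pi]$-module $L$ and every $i\leq c$, the map $v_*\colon H_i(Y_1,X_1;L)\to H_i(Y_v,X_v;L)$ is zero.
\item[\textup{(b)}] Let $R=\bZ$ and $\pi=\pi_1(Y_1)$. Suppose given factorizations $X_1\to D\to Y_1$ and $X_v\to E\to Y_v$ such that $X_1\to D$ is acyclic, $E$ is connected and $\pi_1(E)\to\pi_1(Y_v)$ is an isomorphism. Then $X_1\to X_v\to E$ extends over the relative $c$-skeleton of $(Y_1,D)$, as a lift of $v\colon Y_1\to Y_v$.
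\end{itemize}
\end{theorem}

In the applications below $\Gamma=\pi$, so the hypothesis concerns constant coefficients only.

\paragraph{Graded monoids.}
Let $M$ be a topological monoid with $\pi_0(M)=\bN$ and choose $m\in M_1$. We stabilize by right-multiplication with $m$, and use it to identify all components of $\Omega BM$ with the identity component $G$. Let $r\leq\infty$ be the minimal number of generators of the abelian group $\pi_1(G)=\pi_2(BM)$. We write $(-)^+$ for the plus-construction with respect to the maximal perfect subgroup.

\begin{corollary}\label{cGraded}
Suppose that $\pi_1(M_k)\to\pi_1(G)$ is onto and that $H_i(G,M_n;\bZ)=0$ for $i\leq c$. Put $\delta=k\min(r,c)$.
\begin{itemize}
\item[\textup{(a)}] Let $L$ be any local system on $G$. The map $H_i(G,M_n;L)\to H_i(G,M_{n+\delta};L)$ is zero for $i\leq c$. Hence $H_i(M_{n+\delta};L)\to H_i(G;L)$ is onto for $i\leq c$, and for $i<c$ the kernel of $H_i(M_n;L)\to H_i(G;L)$ maps to zero in $H_i(M_{n+\delta};L)$.
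\item[\textup{(b)}] Suppose also that $\pi_1(M_{n+\delta})\to\pi_1(G)$ is onto with perfect kernel. Then $\pi_i(M_{n+\delta}^+)\to\pi_i(G)$ is onto for $i\leq c$, and for $i<c$ the kernel of $\pi_i(M_n^+)\to\pi_i(G)$ maps to zero in $\pi_i(M_{n+\delta}^+)$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $X=M$, $Y=\Omega BM$, $X_1=M_n$ and $\Gamma=\pi=\pi_1(G)$. Left-multiplication by a point of $\Omega BM$ is an equivalence, so every element of $\Gamma$ is realized at $m^k$. Theorem \ref{tFinite} therefore applies with $v_j=m^k$ and $s=\min(r,c)$. This gives the first claim in (a), and the long exact sequences of the pairs give the rest.

For (b) take $D=M_n^+$ and $E=M_{n+\delta}^+$. Theorem \ref{tFinite}(b) gives a map to $E$ from the relative $c$-skeleton of $(G,M_n^+)$. Its restriction to $M_n^+$ is homotopic to the stabilization map, by the universal property of the plus-construction. Every sphere in $G$ of dimension at most $c$ can be pushed into this skeleton. So can every null-homotopy in $G$ of a sphere in $M_n^+$ of dimension less than $c$. Both claims follow.
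\end{proof}

If $M$ is homotopy-commutative, then $G$ has the homology of a component of the telescope \cite{MS}. The hypothesis $H_i(G,M_n;\bZ)=0$ is then ordinary homological stability, and the local systems on $G$ are the abelian coefficient systems on that component.

\paragraph{Two examples.}
For $M=\bigsqcup B\Sigma_n$ we have $G\simeq\Omega_0^\infty S^\infty$ \cite{BP}, $r=1$ and $k=2$. The map $H_i(\Sigma_n)\to H_i(\Sigma_{n+1})$ is an isomorphism for $i\leq n/2$ \cite{Nak}, so we may take $c=\lfloor n/2\rfloor$. Since the alternating groups of degree at least $5$ are perfect, Corollary \ref{cGraded}(b) shows that for $i\geq1$
\[
\pi_i(B\Sigma_n^+)\longrightarrow\pi_i^s\quad\text{is onto when }n\geq\max(5,2i+2).
\]

Next let $S$ be a connected manifold of dimension $d\geq2$ which is the interior of a manifold with non-empty boundary. Its unordered configuration spaces form a module $X=\bigsqcup C_n(S)$ over a homotopy-commutative monoid equivalent to $\bigsqcup C_n(\bR^d)$. The map from the telescope of $X$ to $Y=\widehat X$ is acyclic, by Corollary \ref{cTelescope} below. The sign of a permutation thus defines a quotient $\Gamma=\pi=\bZ/2$ of $\pi_1(Y_1)$, whose generator is realized by a half-twist of two points. Stabilization is an isomorphism on $H_i(C_n(S))$ for $i\leq n/2$ \cite[Proposition A.1]{Seg}. Apply Theorem \ref{tFinite} with $s=1$ and $L=\bZ[\pi]$. For the oriented configuration spaces, which are the double covers $C_n^{\mathrm{or}}(S)$ defined by the sign, we find that
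\[
H_i(C_{n+2}^{\mathrm{or}}(S))\longrightarrow H_i(C_\infty^{\mathrm{or}}(S))\quad\text{is onto for }i\leq n/2.
\]
Moreover, unstable classes in $H_i(C_n^{\mathrm{or}}(S))$ with $i<\lfloor n/2\rfloor$ die after adding two points. The surjectivity range given by \cite{Pal} and \cite{MPscan} has slope $1/3$.

\begin{proof}[Proof of Theorem \ref{tFinite}]
Put $\Lambda=R[\Gamma]$ and $Q=C_*(Y_1,X_1;R[\pi])$. Since $R[\pi]$ is free over $\Lambda$, we have $Q\otimes_\Lambda R\simeq C_*(Y_1,X_1;R[\pi/\Gamma])$, which is $c$-connected. In particular $X_1$ is non-empty, so $Q$ is $0$-connected.

In case (i) let $W_j$ be a circle realizing $h_j$ at $v_j$. In case (ii) let $W_j$ be a wedge of circles realizing all elements of $\Gamma$ at $v_j$, so that $H_0(W_j;\Lambda)=R$. Then $Q\otimes_\Lambda C_*(W;\Lambda)$ is $c$-connected, by Lemma \ref{lAlgebra}(a),(b) in the first case and by Lemma \ref{lAlgebra}(c) in the second. By Lemma \ref{lProduct} this is the chain complex of $(Y_1\times W,X_1\times W)$ with coefficients in $R[\pi]$. Hence, for every $R[\pi]$-module $L$ and every $i\leq c$,
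\begin{equation}\label{eVanish}
H_i(Y_1\times W,\,X_1\times W;\mu^*L)=0=H^i(Y_1\times W,\,X_1\times W;\mu^*L).
\end{equation}
The map $v_*$ factors through the first of these groups, which proves (a).

For (b), model $X_1\to D\to Y_1$ by inclusions of CW complexes and $E\to Y_v$ by a fibration, with fiber $F$. Then $F$ is connected and $\pi_1(F)\to\pi_1(E)$ is trivial. The action of $\pi_1(F)$ on $\pi_*(F)$ factors through $\pi_1(E)$, so $F$ is simple and the groups $\pi_j(F)$ are $\pi$-modules.

Pull the fibration back along $\mu\colon Y_1\times W\to Y_v$. The composite $X_1\times W\to X_v\to E$ is a section over $X_1\times W$. It extends over $D\times W$, since the pair $(D\times W,X_1\times W)$ has no cohomology with any local coefficients. For the same reason \eqref{eVanish} remains true with $D$ in place of $X_1$. The obstructions to extending further, over the relative $c$-skeleton of $(Y_1\times W,D\times W)$, lie in the groups
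\[
H^i(Y_1\times W,\,D\times W;\mu^*\pi_{i-1}(F)),\qquad 2\leq i\leq c,
\]
so they vanish. Restricting the extended section to the basepoint of $W$ proves (b).
\end{proof}

\section{Twisted group-completion in the limit}\label{sLimit}

In this section we determine when all twisted relative classes are transient. No stability is assumed, and no telescope need exist.

\paragraph{The Ore conditions.}
For $i\geq0$ consider the following conditions on $\cC$, required for all objects $y$ and all morphisms $u\colon x\to x'$.
\begin{itemize}
\item[(S$_i$)] For each $\alpha\in H_i(\cC(x,y);R)$ there are $v\colon y\to z$ and $\beta\in H_i(\cC(x',z);R)$ with $\alpha v=u\beta$.
\item[(I$_i$)] If $\beta\in H_i(\cC(x',y);R)$ and $u\beta=0$, then $\beta v=0$ for some $v\colon y\to z$.
\end{itemize}
For a monoid these are the two axioms of a right denominator set, in degree $i$. We also need a condition on fundamental groups.
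\begin{itemize}
\item[($\Pi$)] For each object $y$, every element of $\pi_1(P(y,y),1)$ is realized at some morphism with source $y$.
\end{itemize}

\begin{theorem}\label{tLimit}
Let $\cC$ be a small $\infty$-category and let $1\leq c\leq\infty$. Consider the following statements.
\begin{itemize}
\item[\textup{(1)}] Condition \textup{(S$_i$)} holds for $i\leq c$, and \textup{(I$_i$)} holds for $i<c$.
\item[\textup{(2)}] For all $x,y$ and $i\leq c$, every class in $H_i(P(x,y),\cC(x,y);R)$ is transient.
\item[\textup{(3)}] For every right $\cC$-space $X$, object $y$, local system $L$ of $R$-modules on $\widehat X(y)$ and $i\leq c$, every class in $H_i(\widehat X(y),X(y);L)$ is transient.
\end{itemize}
Then \textup{(1)} implies \textup{(2)}, and \textup{(2)} implies \textup{(S$_i$)} and \textup{(I$_i$)} for $i<c$. Statement \textup{(3)} is equivalent to \textup{(2)} together with \textup{($\Pi$)}. If $R=\bZ$ then \textup{(2)} implies \textup{($\Pi$)}. In particular, for $R=\bZ$ and $c=\infty$ the three statements are equivalent.
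\end{theorem}

Suppose that $\pi_0(M)$ is a right denominator set in $H_*(M;\bZ)$. Then (3) says that every twisted class on $\Omega BM$ comes from $M$ after right-multiplication by an element of $M$, and that every twisted class on $M$ which vanishes on $\Omega BM$ is killed by such a multiplication. This is the twisted form of $H_*(M)[\pi_0^{-1}]\cong H_*(\Omega BM)$. It applies, for example, to a homotopy-commutative monoid whose $\pi_0$ is free commutative on uncountably many generators, which has no cofinal stabilization sequence.

\paragraph{Telescopes.}
Let $(y_j)$ be a filtered diagram in $\cC$. Write $X(y_\infty)=\hocolim_jX(y_j)$, and similarly $\cC(x,y_\infty)$. Note that $\widehat X(y_\infty)\simeq\widehat X(y_j)$ for each $j$.

\begin{corollary}\label{cTelescope}
Let $1\leq c\leq\infty$. Suppose that for every $u\colon x\to x'$ the map $H_i(\cC(x',y_\infty);\bZ)\to H_i(\cC(x,y_\infty);\bZ)$ is bijective for $i<c$ and onto for $i=c$. Then $H_i(\widehat X(y_\infty),X(y_\infty);L)=0$ for every right $\cC$-space $X$, every local system $L$ and every $i\leq c$. If $c=\infty$, the map $X(y_\infty)\to\widehat X(y_\infty)$ is therefore acyclic. In particular so is $\cC(x,y_\infty)\to P(x,y_\infty)$.
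\end{corollary}

\begin{proof}
We may discard the components of $B\cC$ that do not contain the diagram. Morphisms induce bijections between the sets $\pi_0\cC(x,y_\infty)$, so these are all non-empty. Thus every object maps to some $y_j$. To check (S$_i$) or (I$_i$), push the given class forward to some $y_j$, apply the hypothesis in the colimit, and return to a finite stage. Hence (1) holds with $R=\bZ$, and so does (3).

Now let $v\colon y_j\to z$ be any morphism. Since $\pi_0\cC(z,y_\infty)\to\pi_0\cC(y_j,y_\infty)$ is onto, some transition map $y_j\to y_{j'}$ factors through $v$ up to homotopy. Every transient class therefore vanishes in the colimit.
\end{proof}

For a monoid, a sequential diagram, $X=M$ and $c=\infty$, this recovers the theorem of \cite{Gri}. In the terminology of \cite{MP}, it says that $EM\times_MM_\infty\to BM$ is a twisted Serre homology fibration as soon as $M$ acts on $M_\infty$ by ordinary homology equivalences.

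\paragraph{Proof of the theorem.}
It suffices to treat finite $c$. We split the proof into three propositions. The first is a form of the untwisted group-completion theorem, proved by a spectral sequence argument in the spirit of \cite{Qui}. We include it because we need it in a range and without a telescope.

\begin{proposition}\label{pUntwisted}
Statement \textup{(1)} implies \textup{(2)}, and \textup{(2)} implies \textup{(S$_i$)} and \textup{(I$_i$)} for $i<c$.
\end{proposition}

\begin{proof}
All coefficients are in $R$. Assume (1), fix an object $y_0$, and let $J$ be the category of objects under $y_0$ in the homotopy category $h\cC$. Applied to classes of points, (S$_0$) shows that any two objects of $J$ map to a third. Applied to differences of points, (I$_0$) shows that parallel morphisms in $J$ can be coequalized. So $J$ is filtered.

Let $K_y(x)=C_*(P(x,y),\cC(x,y))$, a functor of $x\in\cC^{\op}$. Taking colimits over $(y_0\to y)\in J$, define
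\[
V_i(x)=\colim H_i(\cC(x,y)),\quad U_i(x)=\colim H_i(P(x,y)),\quad Z_i(x)=\colim H_i(K_y(x)).
\]
A class in $H_i(K_{y_0}(x))$ is transient exactly when it vanishes in $Z_i(x)$. So we must show that $Z_i=0$ for $i\leq c$. Suppose not, and let $d\leq c$ be least with $Z_d\neq0$. In the exact sequence
\[
V_d\longrightarrow U_d\longrightarrow Z_d\longrightarrow V_{d-1}\longrightarrow U_{d-1},
\]
every morphism of $\cC$ acts bijectively on $U_d$ and $U_{d-1}$. By (1) it acts surjectively on $V_d$ and bijectively on $V_{d-1}$. By the five lemma it acts bijectively on $Z_d$. Hence $Z_d=\ell^*Z'$ for a non-zero local system $Z'$, where $\ell\colon\cC^{\op}\to B\cC^{\op}$ is the localization functor.

Let $\ell_!$ denote left Kan extension of complex-valued functors along $\ell$. It preserves colimits and connective objects. Since $\ell$ is a localization, $\ell_!\ell^*\simeq\mathrm{id}$. The map $C_*(\cC(-,y))\to C_*(P(-,y))$ is the unit of the adjunction $(\ell_!,\ell^*)$, so $\ell_!K_y\simeq0$. The Postnikov filtration of $K_y$ thus gives a first-quadrant spectral sequence
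\[
E^2_{p,q}=H_p\bigl(\ell_!H_q(K_y)\bigr)\ \Longrightarrow\ 0,
\]
which is functorial in $y\in h\cC$. Its colimit over $J$ has $E^2_{p,q}=H_p(\ell_!Z_q)$ and again converges to zero. The rows $q<d$ vanish, so $E^2_{0,d}=0$. But $E^2_{0,d}=H_0(\ell_!\ell^*Z')=Z'$, a contradiction. This proves (2).

Now assume (2) and let $i<c$. Every class in the kernel of $\gamma$ on $H_i$ is the boundary of a transient class, so it is killed by some morphism. Since $u$ acts invertibly on $H_*(P(-,y))$, this proves (I$_i$). For (S$_i$), write $\gamma(\alpha)=u\theta$ with $\theta\in H_i(P(x',y))$. By (2) we have $\theta v=\gamma(\beta)$ for some $v$ and $\beta$. Then $\alpha v-u\beta$ lies in the kernel of $\gamma$, so a further morphism kills it.
\end{proof}

\begin{proposition}\label{pPi}
Condition \textup{($\Pi$)} follows from \textup{(3)}, and also from \textup{(2)} if $R=\bZ$.
\end{proposition}

\begin{proof}
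Let $h\in\Gamma=\pi_1(P(y,y),1)$. Assume (3), and let $L$ be $R[\Gamma]$ on the identity component of $P(y,y)$ and zero elsewhere. The class $(h-1)[1_y]\in H_0(\cC(y,y);L)$ vanishes in $H_0(P(y,y);L)$, so it is killed by some $v\colon y\to z$. The component of $v$ in $\cC(y,z)$ has zeroth homology $R[\Gamma/\Gamma_v]$, where $\Gamma_v$ is the subgroup of elements realized at $v$. Hence $h\in\Gamma_v$.

Assume instead (2) with $R=\bZ$, and regard $h$ as a class in $H_1(P(y,y))$. Then $hv=\gamma(\beta)$ for some $v\colon y\to z$ and some $\beta\in H_1(\cC(y,z))$. We may take $\beta$ to be supported on finitely many components, all lying over the component of $\gamma(v)$. If $a$ is a point in one of them, then $[a]-[v]$ lies in the kernel of $\gamma$ on $H_0$ and is killed by some morphism. After finitely many such multiplications, $\beta$ is supported on the component of $v$. It is then represented by a loop at $v$. This loop realizes $h$, because the components of $P(y,z)$ have abelian fundamental group.
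\end{proof}

\begin{proposition}\label{pTwisted}
Statement \textup{(2)} and condition \textup{($\Pi$)} together imply \textup{(3)}.
\end{proposition}

\begin{proof}
\emph{Step 1 $(X=\cC(x,-))$.} A class is supported on finitely many components, which can be treated one after another. So fix a component $Y_1$ of $P(x,y)$. Put $\Gamma=\pi=\pi_1(Y_1)$ and $\Lambda=R[\Gamma]$, and let $Q_w=C_*(Y_w,X_w;\Lambda)$ for each morphism $w$ with source $y$.

Call a connective complex $N$ of $\Lambda$-modules \emph{tame} if, for every $w$ and every $i\leq c$, each class in $H_i(Q_w\otimes_\Lambda N)$ vanishes in $H_i(Q_{wv}\otimes_\Lambda N)$ for some $v$. The trivial module $R$ is tame by (2), and every $c$-connected complex is tame. Tameness is preserved by suspension and by filtered colimits. It is also preserved by extensions $N'\to N\to N''$: first kill the image of the class with coefficients in $N''$, then lift it to $N'$ and kill the lift.

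A module with trivial $\Gamma$-action is quasi-isomorphic to a filtered colimit of finite complexes of free $R$-modules in non-negative degrees, so it is tame. By the Postnikov filtration, $N$ is tame whenever $\Gamma$ acts trivially on $H_*(N)$.

Let $T$ be the weak product of a family of circles indexed by $\Gamma$, with the evident surjection $\pi_1(T)\to\Gamma$. Let $L$ be a $\Lambda$-module and let $\xi\in H_i(Q_1\otimes_\Lambda L)$ with $i\leq c$. By Lemma \ref{lAlgebra}(b) the complex $C_*(T;L)$ is tame. So for some $w$ the class $w_*\xi$ vanishes under the map
\[
H_i(Q_w\otimes_\Lambda L)\longrightarrow H_i(Q_w\otimes_\Lambda C_*(T;L))
\]
induced by the basepoint of $T$. It then vanishes already with $T$ replaced by a finite subtorus $W$, whose circles are indexed by $h_1,\dots,h_s$, say.

For any object $y'$, left-multiplication by a point of $P(x,y')$ identifies $\pi_1(P(y',y'),1)$ with the fundamental group at that point. Using ($\Pi$) repeatedly, we can therefore choose a string $v_1,\dots,v_s$, starting at the target of $w$, with $h_j$ realized at $v_j$. By Lemma \ref{lProduct} the map $(v_1\cdots v_s)_*$ factors through $H_i(Q_w\otimes_\Lambda C_*(W;L))$. It kills $w_*\xi$, so $\xi$ is transient.

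\emph{Step 2 $($general $X)$.} Fix $X$, $y$ and $L$. For a right $\cC$-space $X'$ over $X$ and a morphism $w\colon y\to y'$, put
\[
K_w(X')=C_*(\widehat{X'}(y'),X'(y');Lw),
\]
with coefficients pulled back from $\widehat X(y')$. This functor of $X'$ preserves colimits. Call $X'$ \emph{good} if every class in $H_i(K_w(X'))$ is transient, for all $w$ and all $i\leq c$.

The functors $\cC(x,-)$ are good by Step 1, and so is the empty functor. Filtered colimits of good objects are good. Pushouts of good objects are good by the Mayer--Vietoris sequence: first kill the boundary of a given class, then write the result as a sum of two classes and kill these in turn. So good objects are closed under all colimits. Since $X$ is a colimit of functors $\cC(x,-)$ over $X$, it is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tLimit}]
Statement (2) is a special case of (3). The remaining claims are Propositions \ref{pUntwisted}, \ref{pPi} and \ref{pTwisted}.
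\end{proof}

\section{Optimality of the delay}\label{sSharp}

In this section we show that the number $rk$ in Corollary \ref{cGraded}(a) is best possible for all $r$ and $k$.

\begin{proposition}\label{pSharp}
Let $r,k\geq1$, and put $\delta=rk$ and $\Lambda=\bZ[\bZ^r]$. There is a commutative topological monoid $M$ with $\pi_0(M)=\bN$ and the following properties.
\begin{itemize}
\item[\textup{(a)}] $G$ is an $r$-torus up to weak equivalence, and $\pi_1(M_k)\to\pi_1(G)$ is onto.
\item[\textup{(b)}] The map $M_n\to G$ is an integral homology equivalence for all $n\geq\delta$.
\item[\textup{(c)}] For every positive multiple $n$ of $\delta$ there is a class in $H_{2r}(M_n;\Lambda)$ that vanishes in $H_{2r}(G;\Lambda)$ but not in $H_{2r}(M_{n+\delta-1};\Lambda)$.
\end{itemize}
\end{proposition}

So twisted homological stability fails for $M$. Taking $c=2r+1$, we also see that a delay depending only on $k$ and $c$ must be at least $k\lfloor(c-1)/2\rfloor$.

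\begin{proof}
\emph{A space over the torus.} Let $S=\bigvee_{j\in\bZ}S^1$, with $\bZ$ acting by translation, so that $H_1(S)=\Lambda_1=\bZ[t^{\pm1}]$. Consider the equivariant self-map of $S$ that sends the $j$th loop $a_j$ to $a_{j+1}a_j^{-1}$. Its reduced mapping telescope $S'$ has reduced homology $\Lambda_1[(t-1)^{-1}]$, in degree $1$. Let $U$ be the mapping cone of $S\to S'$. Its reduced homology is $\Lambda_1[(t-1)^{-1}]/\Lambda_1$, in degree $1$, and this group is torsion-free. Since $\Lambda_1[(t-1)^{-1}]\otimes_{\Lambda_1}\bZ\simeq0$, the connecting map $U\to\Sigma S$ becomes an equivalence on reduced chains after applying $-\otimes_{\Lambda_1}\bZ$.

Let $V$ be the mapping cone of the $\bZ^r$-map $U^{\wedge r}\to(\Sigma S)^{\wedge r}$, and let $Q$ be its reduced chain complex. We have an exact triangle
\begin{equation}\label{eTriangle}
Q'\longrightarrow\Lambda[2r]\longrightarrow Q
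\end{equation}
in which $Q'$ has homology only in degree $r$, and $Q\otimes_\Lambda\bZ\simeq0$. Put $T=\bR^r/\bZ^r$ and $A=V\times_{\bZ^r}\bR^r$. The basepoint of $V$ gives an inclusion $T\subseteq A$, projection gives a retraction $\rho\colon A\to T$, and $C_*(A,T;\Lambda)\simeq Q$.

\emph{The monoid.} Write the group $T$ multiplicatively. Let $T_j\subseteq T$ consist of the points with at most $\lfloor j/k\rfloor$ non-trivial coordinates. Then $T_aT_b\subseteq T_{a+b}$, and $T_j=T$ for $j\geq\delta$. For $0\leq j<\delta$ put
\[
A_j=(A\times T_j)\cup_{T\times T_j}T,
\]
glued along the multiplication of $T$. The retraction $\rho$ extends to $A_j$ by $\rho(x,u)=\rho(x)u$. When $j+b<\delta$ there is an action map $A_j\times T_b\to A_{j+b}$, given by $(x,u)\cdot u'=(x,uu')$ and by multiplication on $T$.

Define $M_n=T_n$ for $n<\delta$, and $M_{q\delta+j}=A_j$ for $q\geq1$ and $0\leq j<\delta$. For every $n$ we have a retraction $\rho\colon M_n\to T_n$. Call each interval $[q\delta,(q+1)\delta)$ with $q\geq1$ a \emph{block}. Let $x\in M_a$ and $y\in M_b$. If $a$ and $a+b$ lie in a common block, define $xy$ by the action map, and symmetrically if $b$ and $a+b$ do. These two cases are exclusive. Otherwise set $xy=\rho(x)\rho(y)\in T_{a+b}$. This product is continuous, commutative and unital, and $\rho$ is multiplicative.

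To check associativity, consider three factors. If the degree of one of them shares a block with the total degree, both bracketings give the action on it of the product of the other two. If not, both bracketings give the product of the three images under $\rho$, because the action maps restrict to multiplication on $T$.

\emph{Its homology.} By excision,
\begin{equation}\label{eExcision}
C_*(A_j,T;\Lambda)\simeq Q\otimes_\Lambda C_*(T_j;\Lambda).
\end{equation}
This vanishes after applying $-\otimes_\Lambda\bZ$, so $\rho\colon M_n\to T$ is an integral homology equivalence for $n\geq\delta$. Stabilize by $m=1\in T_1$. By the group-completion theorem, the map $\Omega BM\to\bZ\times T$ induced by degree and $\rho$ is a homology equivalence. Both sides are loop spaces, so it is a weak equivalence. This proves (b). It also proves (a), since $T_k\subseteq M_k$ is the $1$-skeleton of $T$.

Finally let $n$ be a positive multiple of $\delta$, so that $M_n=A$. The universal cover of $T$ is contractible, so $H_{2r}(G;\Lambda)=0$ and $H_{2r}(A_j;\Lambda)=H_{2r}(A_j,T;\Lambda)$. Let $\xi\in H_{2r}(M_n;\Lambda)=H_{2r}(Q)$ be the image of $1\in\Lambda$ under \eqref{eTriangle}. The space $T_{\delta-1}$ is the $(r-1)$-skeleton of $T$, so $N=C_*(T_{\delta-1};\Lambda)$ is a complex of free modules in degrees $0,\dots,r-1$. Hence $H_{2r}(Q'\otimes_\Lambda N)=0$, and \eqref{eTriangle} shows that
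\[
H_0(N)\longrightarrow H_{2r}(Q\otimes_\Lambda N)
\]
is injective. Under \eqref{eExcision}, the class $\xi m^{\delta-1}$ is the image of the class of the basepoint in $H_0(N)$. That class is non-zero, which proves (c).
\end{proof}

\begin{remark}
Let $\bN$ act on $A$ through the idempotent $\rho$, which is an integral homology equivalence. Then $\widehat A\simeq T$, and $A\to\widehat A$ is not acyclic. So for an arbitrary action the twisted hypothesis in \cite[Theorem 4.1]{MP} cannot be replaced by an untwisted one. It is the passage to the telescope in Corollary \ref{cTelescope} that makes this possible.
\end{remark}

\end{document}
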